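\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\clsp}{\overline{\operatorname{span}}}
\newcommand{\opsp}{\operatorname{span}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\dsc}{\oplus_C}
\newcommand{\dsz}{\oplus_Z}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Gluing $C^*$-correspondences by universal properties]
{Gluing $C^*$-correspondences and mirror quantum spheres by universal properties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Short proofs are given of two results of Robertson and Szyma\'nski: the
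Cuntz-Pimsner algebra of a restricted direct sum of $C^*$-correspondences is a
pullback, and the $C^*$-algebras of even-dimensional mirror quantum spheres are
both Cuntz-Pimsner algebras and labelled graph algebras. Each is deduced from
one elementary lemma on orthogonal ideals. No uniqueness theorem and no
classification of ideals is used, and the pullback theorem is obtained under
weaker hypotheses.
\end{abstract}

\maketitle

\section{Introduction}

A mirror quantum sphere is made by reflecting one of two quantum discs and then
gluing them along their boundaries. The construction is due to Hajac, Matthes
and Szyma\'nski in dimension 2, \cite{HMS}, and to Hong and Szyma\'nski in all
even dimensions, \cite{HS}. Robertson and Szyma\'nski proved in \cite{RS} that
\begin{equation}\label{eq:main}
 C(S^{2n}_{q,\beta})\cong\Oo_{X\dsz Y}\cong C^*(E_n,\Ll,\Bb)
\end{equation}
for an explicit restricted direct sum of $C^*$-correspondences $X\dsz Y$ and an
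explicit labelled space $(E_n,\Ll,\Bb)$. They derived this from a general gluing
theorem, \cite[Theorem 3.3]{RS}, which gives conditions under which
\begin{equation}\label{eq:glue}
 \Oo_{X\dsz Y}\cong\Oo_X\oplus_{\Oo_Z}\Oo_Y .
\end{equation}
Their proof of \eqref{eq:glue} rests on Katsura's gauge-invariant uniqueness
theorem, \cite{Ka}, and on the description of gauge-invariant ideals by Muhly
and Tomforde, \cite{MT}. To reach \eqref{eq:main}, they also compare two
correspondences for the quantum disc, attach a correspondence to every labelled
space, and apply uniqueness theorems twice more.

Here we prove \eqref{eq:main} and \eqref{eq:glue} from universal properties
alone. Orthogonal invariant ideals of a coefficient algebra generate orthogonal
ideals in any representation. Hence the represented algebra is the pullback of
two of its quotients, and when it is given by generators and relations these
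quotients can be read off. This yields \eqref{eq:glue}, without the assumptions
in \cite{RS} that the left actions are compact and have complemented kernels,
provided that the morphisms map Katsura ideals onto Katsura ideals. It also
yields a short presentation of $C(S^{2n}_{q,\beta})$, from which both
isomorphisms in \eqref{eq:main} follow by comparing relations. In particular,
\eqref{eq:main} no longer depends on \eqref{eq:glue}.

Recognising a pullback from two ideals with zero intersection is a standard
device, \cite[Proposition 3.1]{Pe}. Gluing theorems of this kind are known for
graphs, \cite{HRT}, topological graphs, \cite{GQT}, and \'etale groupoids,
\cite{CK}. The argument of de Castro and Kang in \cite{CK} is the closest to
ours, since it too checks directly that the product of two kernels is zero, but
it requires a groupoid model. Our Lemma \ref{lemma:quotient} is a case of the
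description of quotients by Fowler, Muhly and Raeburn, \cite[Theorem 3.1]{FMR},
and we include its proof. The correspondences and the labelled space in
\eqref{eq:main} are those of \cite{RS}, whose results we refer to by their
numbers in the arXiv version.

In Section \ref{sec:morphisms}, we recall the definitions and prove two lemmas,
on quotients and on orthogonal ideals. In Section \ref{sec:gluing}, we combine
them to obtain the gluing theorem. In Section \ref{sec:spheres}, we present the
mirror quantum spheres by generators and relations and deduce the first
isomorphism in \eqref{eq:main}. The labelled graphs are treated in Section
\ref{sec:labelled}.

\section{Morphisms of $C^*$-correspondences}\label{sec:morphisms}

This section contains all the general theory that we need. The terminology
follows \cite{Ka,RS}. Ideals are closed and two-sided, and homomorphisms
preserve adjoints.

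A \emph{$C^*$-correspondence} $(X,A)$ is a right Hilbert $A$-module $X$ with a
homomorphism $\phi_X$ from $A$ to the adjointable operators on $X$. The
operators $\theta_{\xi,\eta}:\zeta\mapsto\xi\langle\eta,\zeta\rangle$ span a
dense subspace of the ideal $\Kk(X)$ of compact operators. The \emph{Katsura
ideal} is
\[
 J_X=\{a\in A:\phi_X(a)\in\Kk(X)\text{ and }a\cdot\ker\phi_X=0\}.
\]
Note that $J_X\cap\ker\phi_X=0$.

Let $(Z,C)$ be another $C^*$-correspondence. Consider a linear map
$\psi_X:X\to Z$ and a homomorphism $\psi_A:A\to C$ such that, for all
$\xi,\eta\in X$ and $a\in A$,
\begin{enumerate}
\item[(C1)] $\langle\psi_X(\xi),\psi_X(\eta)\rangle=\psi_A(\langle\xi,\eta\rangle)$;
\item[(C2)] $\psi_X(\phi_X(a)\xi)=\phi_Z(\psi_A(a))\psi_X(\xi)$.
\end{enumerate}
By (C1), $\psi_X$ is contractive and $\psi_X(\xi a)=\psi_X(\xi)\psi_A(a)$. There
is a unique homomorphism $\psi_X^+:\Kk(X)\to\Kk(Z)$ with
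$\psi_X^+(\theta_{\xi,\eta})=\theta_{\psi_X(\xi),\psi_X(\eta)}$, see
\cite[Proposition 2.1]{KQR}. It satisfies $\psi_X^+(K)\psi_X(\xi)=\psi_X(K\xi)$,
as one checks for $K=\theta_{\eta,\zeta}$. The pair $(\psi_X,\psi_A)$ is a
\emph{morphism} if in addition
\begin{enumerate}
\item[(C3)] $\psi_A(J_X)\subset J_Z$;
\item[(C4)] $\phi_Z(\psi_A(a))=\psi_X^+(\phi_X(a))$ for $a\in J_X$.
\end{enumerate}
A pair satisfying (C1) and (C2) is \emph{surjective} if both of its maps are. In
that case $\psi_X^+$ is surjective, and
\begin{equation}\label{eq:surj}
 \phi_Z(\psi_A(a))=\psi_X^+(\phi_X(a))\quad\text{whenever }\phi_X(a)\in\Kk(X),
\end{equation}
because both sides send $\psi_X(\xi)$ to $\psi_X(\phi_X(a)\xi)$. So (C4) is then
automatic, and $\psi_A(\ker\phi_X)\subset\ker\phi_Z$.

Any $C^*$-algebra $U$ is a correspondence over itself, with
$\langle x,y\rangle=x^*y$, and we identify $\Kk(U)$ with $U$ by
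$\theta_{x,y}=xy^*$. A \emph{representation} of $(X,A)$ on $U$ is a pair
$(\rho_X,\rho_A):(X,A)\to(U,U)$ satisfying (C1) and (C2). It is \emph{covariant}
if $\rho_A(a)=\rho_X^+(\phi_X(a))$ for $a\in J_X$. The Cuntz-Pimsner algebra
$\Oo_X$ is generated by a universal covariant representation $(\pi_X,\pi_A)$. A
morphism $(\psi_X,\psi_A)$ followed by $(\pi_Z,\pi_C)$ is a covariant
representation, so it induces a homomorphism $\Psi:\Oo_X\to\Oo_Z$.

\begin{lemma}\label{lemma:quotient}
Let $(\psi_X,\psi_A):(X,A)\to(Z,C)$ be a surjective morphism with
$\psi_A(J_X)=J_Z$. Then $\Psi$ is surjective, and its kernel is the ideal $N$
generated by $\pi_A(\ker\psi_A)$.
\end{lemma}

\begin{proof}
Clearly $N\subset\ker\Psi$. Let $(\rho_X,\rho_A)$ be the canonical covariant
representation of $(X,A)$ on $\Oo_X/N$. Then $\rho_A$ vanishes on $\ker\psi_A$.
If $\psi_X(\xi)=0$ then $\langle\xi,\xi\rangle\in\ker\psi_A$, so
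$\rho_X(\xi)=0$. Hence $\rho_X=\rho_Z\psi_X$ and $\rho_A=\rho_C\psi_A$ for a
representation $(\rho_Z,\rho_C)$ of $(Z,C)$. Every $c\in J_Z$ equals $\psi_A(a)$
for some $a\in J_X$, and so
\[
 \rho_C(c)=\rho_A(a)=\rho_X^+(\phi_X(a))=\rho_Z^+\psi_X^+(\phi_X(a))
 =\rho_Z^+(\phi_Z(c)).
\]
Thus $(\rho_Z,\rho_C)$ is covariant. The resulting homomorphism
$\Oo_Z\to\Oo_X/N$ is inverse, on generators, to the one induced by $\Psi$.
\end{proof}

\begin{defn}
A \emph{concrete pair} $(W,D)$ in a $C^*$-algebra $U$ consists of a subspace $W$
and a $C^*$-subalgebra $D$ with $DW+WD\subset W$ and $W^*W\subset D$. An ideal
$I$ of $D$ is \emph{invariant} if $W^*IW\subset I$.
\end{defn}

The image of a representation is a concrete pair. A concrete pair with $W$
closed is a $C^*$-correspondence under the operations of $U$. The next lemma is
the main tool of this paper.

\begin{lemma}\label{lemma:key}
Let $U$ be generated by a concrete pair $(W,D)$. Let $I_1,I_2$ be invariant
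ideals of $D$ with $I_1I_2=0$, and let $N_1,N_2$ be the ideals of $U$ which they
generate. Suppose that $\Phi_k:U\to U_k$ is a surjective homomorphism with
kernel $N_k$, for $k=1,2$, and that $\Psi:U_1\to U_0$ and $\Omega:U_2\to U_0$
are homomorphisms such that $\Psi\Phi_1=\Omega\Phi_2$ has kernel $N_1+N_2$. Then
$(\Phi_1,\Phi_2)$ is an isomorphism of $U$ onto the pullback
\[
 U_1\oplus_{U_0}U_2=\{(x_1,x_2)\in U_1\oplus U_2:\Psi(x_1)=\Omega(x_2)\}.
\]
\end{lemma}

\begin{proof}
By a word we mean a product of elements of $D\cup W$, the empty product being an
adjoined unit. If $x,y$ are words, then repeated use of $W^*W\subset D$ and
$DW\subset W$ reduces $y^*x$ to a word or the adjoint of a word. So the elements
$xy^*$ span a $*$-algebra, whose closure contains $U$.

Let $a\in I_1$ and $b\in I_2$. Then $a\,xy^*b=\xi\eta^*$, where $\xi=ax$ and
$\eta=b^*y$. Invariance gives $\xi^*\xi\in I_1$ and $\eta^*\eta\in I_2$. Hence
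$\xi^*\xi\,\eta^*\eta=0$, and therefore $\xi\eta^*=0$. It follows that
$N_1\cap N_2=N_1N_2=0$, so $(\Phi_1,\Phi_2)$ is injective.

If $(\Phi_1(x),\Phi_2(y))$ is in the pullback, then $x-y=m_1+m_2$ with
$m_k\in N_k$. The element $x-m_1=y+m_2$ is a preimage.
\end{proof}

\section{Gluing along surjective morphisms}\label{sec:gluing}

We now apply the two lemmas to restricted direct sums, which were defined for
Hilbert modules in \cite{BG} and for correspondences in \cite{RS}. Fix
surjective morphisms $(\psi_X,\psi_A):(X,A)\to(Z,C)$ and
$(\omega_Y,\omega_B):(Y,B)\to(Z,C)$, with induced homomorphisms $\Psi$ and
$\Omega$. Put
\begin{align*}
 W&=X\dsz Y=\{(\xi,\eta)\in X\oplus Y:\psi_X(\xi)=\omega_Y(\eta)\},\\
 D&=A\dsc B=\{(a,b)\in A\oplus B:\psi_A(a)=\omega_B(b)\}.
\end{align*}
By (C1) and (C2), coordinatewise operations make $(W,D)$ a $C^*$-correspondence,
with $\|(\xi,\eta)\|=\max(\|\xi\|,\|\eta\|)$. The coordinate projections to
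$(X,A)$ and $(Y,B)$ are surjective pairs satisfying (C1) and (C2).

\begin{theorem}\label{thm:gluing}
Suppose that
\begin{equation}\label{eq:hyp}
 \psi_A(J_X)=J_Z=\omega_B(J_Y).
\end{equation}
Then the coordinate projections are morphisms and induce an isomorphism
\[
 \Oo_{X\dsz Y}\cong\Oo_X\oplus_{\Oo_Z}\Oo_Y .
\]
Condition \eqref{eq:hyp} holds whenever $\phi_X$ and $\phi_Y$ take values in the
compact operators and their kernels are complemented ideals.
\end{theorem}

By its last sentence, the theorem contains \cite[Theorem 3.3]{RS}. The further
assumption $\psi_A(\ker\phi_X)=\omega_B(\ker\phi_Y)$ made there is not needed.
For the proof, we only have to find the Katsura ideal of $W$.

\begin{lemma}\label{lemma:ideal}
We have $J_W=\{(a,b)\in D:a\in J_X\text{ and }b\in J_Y\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:surj}, if $\phi_W(a,b)$ is zero or compact, then so are $\phi_X(a)$
and $\phi_Y(b)$. Conversely, suppose that $\phi_X(a)$ and $\phi_Y(b)$ are
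compact. An approximate unit $(K_\lambda)$ of $\Kk(W)$ acts coordinatewise
through its images in $\Kk(X)$ and $\Kk(Y)$, and by surjectivity these are
approximate units. Hence $\phi_W(a,b)K_\lambda\to\phi_W(a,b)$ in norm, and
$\phi_W(a,b)$ is compact. This proves the inclusion $\supset$.

For the other inclusion it suffices, by symmetry, to show that $aa'=0$ whenever
$(a,b)\in J_W$ and $a'\in\ker\phi_X$. After multiplying $(a,b)$ by a lift of
$a'$ to $D$, this amounts to the following claim: if $(a,b)\in J_W$ and
$\phi_X(a)=0$, then $a=0$.

Let $b''\in\ker\phi_Y$, and lift it to $(a'',b'')\in D$. Then $(aa'',bb'')$ lies
in $J_W\cap\ker\phi_W=0$. So $b\in J_Y$, and by (C3) the element
$\psi_A(a)=\omega_B(b)$ lies in $\ker\phi_Z\cap J_Z=0$. Hence $(a^*,0)$ belongs
to $D$, and thus to $\ker\phi_W$. Multiplying it by $(a,b)$ gives $aa^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
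By Lemma \ref{lemma:ideal} and \eqref{eq:hyp}, the natural surjective pairs from
$(W,D)$ to $(X,A)$, $(Y,B)$ and $(Z,C)$ map $J_W$ onto $J_X$, $J_Y$ and $J_Z$.
So they are morphisms to which Lemma \ref{lemma:quotient} applies. Their kernels
in $D$ are, respectively,
\[
 I_1=0\oplus\ker\omega_B,\qquad I_2=\ker\psi_A\oplus0,\qquad I_1+I_2 .
\]
Thus $\Oo_W$ maps onto $\Oo_X$, $\Oo_Y$ and $\Oo_Z$ with kernels $N_1$, $N_2$
and $N_1+N_2$, where $N_k$ is generated by $\pi_D(I_k)$. Since all operations
are coordinatewise, $I_1I_2=0$ and $\langle W,\phi_W(I_k)W\rangle\subset I_k$.
Lemma \ref{lemma:key}, applied to the concrete pair $(\pi_W(W),\pi_D(D))$ and
the ideals $\pi_D(I_k)$, gives the isomorphism.

Finally, suppose that $\phi_X(A)\subset\Kk(X)$ and $A=J\oplus\ker\phi_X$ for an
ideal $J$. Then $J\subset J_X$. Write $c\in J_Z$ as $\psi_A(a)+\psi_A(a')$, with
$a\in J$ and $a'\in\ker\phi_X$. By (C3), $\psi_A(a')=c-\psi_A(a)$ lies in
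$\ker\phi_Z\cap J_Z=0$. So $\psi_A(J_X)=J_Z$, and the same argument applies to
$\omega_B$.
\end{proof}

\section{Presentation of $2n$-dimensional mirror quantum spheres}
\label{sec:spheres}

In this section, we use Lemma \ref{lemma:key} to find generators and relations
for the mirror quantum spheres, and we deduce that their $C^*$-algebras are
Cuntz-Pimsner algebras. We start from the description in \cite{HS} and
\cite[Section 4]{RS}.

Fix $n\geq1$ and $q\in(0,1)$. The quantum disc algebra $C(\DD^{2n}_q)$ is the
graph algebra with universal generators $P_1,\dots,P_{n+1}$ and $S_{i,j}$, for
$1\leq i\leq n$ and $i\leq j\leq n+1$, where the $P_i$ are mutually orthogonal
projections and
\[
 S_{i,j}^*S_{i,j}=P_j,\qquad P_i=\sum_{j=i}^{n+1}S_{i,j}S_{i,j}^*\quad(i\leq n).
\]
Let $\partial:C(\DD^{2n}_q)\to C(S^{2n-1}_q)$ be the quotient map by the ideal
generated by $P_{n+1}$. The quotient is again a graph algebra, and its vertex
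projections $\partial(P_1),\dots,\partial(P_n)$ are non-zero. Its automorphism
$\beta$ sends $\partial(S_{n,n})$ to $\partial(S_{n,n})^*$ and fixes the other
generators. The algebra of the mirror quantum sphere is
\[
 \Mm=C(S^{2n}_{q,\beta})=\{(x,y)\in C(\DD^{2n}_q)\oplus C(\DD^{2n}_q):
 \partial(x)=\beta\partial(y)\}.
\]

Put $T_i=S_{i,n}+S_{i,n+1}$ for $i\leq n$, and $T=T_n$. We recover $S_{i,j}$ as
$T_iP_j$ for $j=n,n+1$. After this change of generators the relations of the
disc become, for $1\leq i\leq j\leq n-1$,
\begin{gather}
 S_{i,j}^*S_{i,j}=P_j,\quad T_i^*T_i=P_n+P_{n+1},\quad
 P_i=T_iT_i^*+\sum_{l=i}^{n-1}S_{i,l}S_{i,l}^*,\label{eq:D1}\\
 T^*T=P_n+P_{n+1},\qquad TT^*=P_n.\label{eq:D2}
\end{gather}
So $T$ is an isometry in the corner with unit $G_0=P_n+P_{n+1}$. The projections
$G_k=T^kT^{*k}$, $k\geq1$, satisfy $G_0\geq G_1\geq\cdots$ and $G_1=P_n$, and
$TG_kT^*=G_{k+1}$ for all $k\geq0$.

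\begin{defn}
A \emph{mirror family} in a $C^*$-algebra consists of projections $p_i$, $e$,
$c_k$ and elements $s_{i,j}$, $t_i$, $V$, where $1\leq i\leq j\leq n-1$ and
$k\geq0$, such that
\begin{enumerate}
\item[(M1)] $p_1,\dots,p_{n-1},e,c_0$ are mutually orthogonal, and
 $c_0\geq c_1\geq\cdots$;
\item[(M2)] $s_{i,j}^*s_{i,j}=p_j$, \ $t_i^*t_i=c_0+e$, \ and \
 $p_i=t_it_i^*+\sum_{l=i}^{n-1}s_{i,l}s_{i,l}^*$;
\item[(M3)] $VV^*=c_0$ \ and \ $V^*c_kV=c_{k+1}+e$.
\end{enumerate}
\end{defn}

Given a mirror family, let $\Gamma$ be the finite collection of the elements
$s_{i,j}$, $t_i$ and $V$. These are partial isometries with mutually orthogonal
ranges. The ranges of $s_{i,j}$ and $t_i$ lie under $p_i$, and that of $V$ is
$c_0$. From (M3) we obtain
\begin{equation}\label{eq:V}
 V^*V=c_1+e,\qquad c_kV=VV^*c_kV=V(c_{k+1}+e).
\end{equation}
It follows that
\begin{equation}\label{eq:pair}
 D=\clsp\{p_i,e,c_k:1\leq i\leq n-1,\ k\geq0\},\qquad W=\sum_{s\in\Gamma}sD
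\end{equation}
is a concrete pair, with $\Gamma\subset W$ and $eW=0$. The space $W$ is closed,
since each $w\in W$ equals $\sum_s s(s^*w)$ and $s^*w\in D$.

The relations \eqref{eq:D1} and \eqref{eq:D2} show that the elements
\begin{equation}\label{eq:family}
\begin{aligned}
 p_i&=(P_i,P_i), & e&=(P_{n+1},0), & c_k&=(P_n,G_k),\\
 s_{i,j}&=(S_{i,j},S_{i,j}), & t_i&=(T_i,T_i), & V&=(T,T^*)
\end{aligned}
\end{equation}
form a mirror family. They belong to $\Mm$, because
$\partial(G_k)=\partial(P_n)$ and $\beta\partial(T^*)=\partial(T)$. This choice
is suggested by the formulas in the proof of \cite[Theorem 5.12]{RS}.

\begin{theorem}\label{thm:presentation}
The algebra $C(S^{2n}_{q,\beta})$ is the universal $C^*$-algebra generated by a
mirror family, with generators \eqref{eq:family}.
\end{theorem}

\begin{proof}
Let $U$ be the universal $C^*$-algebra, which exists because all the generators
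are partial isometries, and define $(W,D)$ in $U$ by \eqref{eq:pair}. The two
coordinates of \eqref{eq:family} give homomorphisms
$\Phi_1,\Phi_2:U\to C(\DD^{2n}_q)$ with $\partial\Phi_1=\beta\partial\Phi_2$.
Put $d_k=c_k-c_{k+1}$ and
\[
 I_1=\clsp\{d_k:k\geq0\},\qquad I_2=\CC e .
\]
These are ideals of $D$ with $I_1I_2=0$. They are invariant, because
$V^*d_kV=d_{k+1}$, $d_ks=0$ for the other $s\in\Gamma$, and $eW=0$. Let
$N_1,N_2$ be the ideals of $U$ which they generate. Clearly $\Phi_1$ vanishes on
$N_1$ and $\Phi_2$ on $N_2$.

In $U/N_1$ all the $c_k$ coincide. Put
\[
 T=V,\qquad P_n=c_0,\qquad P_{n+1}=e,
\]
and $P_i=p_i$, $S_{i,j}=s_{i,j}$, $T_i=t_i$ for $i\leq j\leq n-1$. Then (M2) and
(M3) become \eqref{eq:D1} and \eqref{eq:D2}. We get a homomorphism
$C(\DD^{2n}_q)\to U/N_1$ which is inverse to the one induced by $\Phi_1$.

In $U/N_2$ we have $e=0$. This time put
\[
 T=V^*,\qquad P_n=c_1,\qquad P_{n+1}=c_0-c_1,
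\]
and define the other generators as before. Again (M2) becomes \eqref{eq:D1}.
Relation (M3) reads $T^*T=c_0$ and $c_{k+1}=Tc_kT^*$, so \eqref{eq:D2} holds and
$c_k=G_k$. We get a homomorphism $C(\DD^{2n}_q)\to U/N_2$ which is inverse to
the one induced by $\Phi_2$.

Thus $\Phi_1$ and $\Phi_2$ are surjective, with kernels $N_1$ and $N_2$. Since
$\Phi_1(e)=P_{n+1}$, we have $\Phi_1(N_2)=\ker\partial$, and so
$\ker(\partial\Phi_1)=N_1+N_2$. By Lemma \ref{lemma:key}, $(\Phi_1,\Phi_2)$ is
an isomorphism of $U$ onto $\Mm$.
\end{proof}

From now on, $(W,D)$ is the pair \eqref{eq:pair} of the family \eqref{eq:family}
in $\Mm$. Its images under the two coordinate projections are the
$C^*$-correspondences
\begin{align*}
 A&=\opsp\{P_1,\dots,P_{n+1}\}, &
 X&=\opsp\{S_{i,j}:i\leq n,\ i\leq j\leq n+1\},\\
 B&=\clsp\{P_i,G_k:i<n,\ k\geq0\}, &
 Y&=\sum_{i\leq j<n}S_{i,j}B+\sum_{i<n}T_iB+T^*B .
\end{align*}
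Let $(Z,C)$ be the common image of $(X,A)$ under $\partial$ and of $(Y,B)$ under
$\beta\partial$. These are the three correspondences of \cite[Section 4]{RS}.
Indeed, $(X,A)$ and $(Z,C)$ are the graph correspondences of the disc and its
boundary. The tables defining $(Y,B)$ there list the products of the elements
\begin{gather*}
 R_i=P_i,\qquad Q_k=G_k-G_{k+1},\qquad x_{i,j}=S_{i,j},\qquad
 x_{i,n,k}=S_{i,n}Q_k,\\
 y=T^*,\qquad y'=P_{n+1}T^*,\qquad y_k=Q_kT^*\qquad(k\geq1).
\end{gather*}

\begin{theorem}\label{thm:CP}
The restrictions of $\partial$ to $(X,A)$ and of $\beta\partial$ to $(Y,B)$ are
surjective morphisms onto $(Z,C)$, and
$\Oo_{X\dsz Y}\cong C(S^{2n}_{q,\beta})$.
\end{theorem}

\begin{proof}
We use the following observation about a concrete pair $(X',A')$ with $X'$
closed. If $a\in A'$ is a finite sum $\sum\xi_l\eta_l^*$ with
$\xi_l,\eta_l\in X'$, then
\begin{equation}\label{eq:finite}
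 \phi_{X'}(a)=\sum\theta_{\xi_l,\eta_l}\quad\text{and}\quad a\in J_{X'}.
\end{equation}
The first assertion is immediate. For the second, if $b\in\ker\phi_{X'}$ then
$ab=\sum\xi_l(b^*\eta_l)^*=0$.

By \eqref{eq:finite} and the graph relations, $J_Z=C$. So the two surjective
pairs satisfy (C3), and are morphisms.

Next, $(W,D)=(X\dsz Y,A\dsc B)$. The inclusions $\subset$ are clear, and the
second coordinate projection maps $(W,D)$ onto $(Y,B)$. It therefore suffices to
check that $W$ and $D$ contain the elements of $X\dsz Y$ and $A\dsc B$ with
second coordinate zero. The elements $\partial(S_{i,j})$ with $j\leq n$ are
non-zero and have orthogonal ranges, so $X\cap\ker\partial=XP_{n+1}$. Likewise
$A\cap\ker\partial=\CC P_{n+1}$. Hence the elements in question form the sets
$We\subset W$ and $\CC e\subset D$.

Now (M2) and the identity $c_k=(c_kV)V^*$ express each $p_i$ and $c_k$ as a
finite sum of the kind in \eqref{eq:finite}. Since $eW=0$, it follows that $J_W$
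is the closed span of the $p_i$ and $c_k$, and that the inclusion of $(W,D)$ in
$\Mm$ is a covariant representation. Let $\Theta:\Oo_W\to\Mm$ be the induced
homomorphism.

The images of the elements \eqref{eq:family} under $(\pi_W,\pi_D)$ generate
$\Oo_W$, and they form a mirror family. Indeed, the last relation of (M2) and
the first of (M3) are preserved by covariance and \eqref{eq:finite}, and the
others are preserved by every representation. Theorem \ref{thm:presentation}
gives a surjection $\Lambda:\Mm\to\Oo_W$, and $\Theta\Lambda$ fixes the
generators. So $\Lambda$ is an isomorphism.
\end{proof}

\begin{rmk}
The isomorphisms $\Oo_X\cong\Oo_Y\cong C(\DD^{2n}_q)$, an intermediate step in
\cite{RS}, are now consequences. By \eqref{eq:finite} and $P_{n+1}X=0$, the
coordinate projections map $J_W$ onto $J_X=\opsp\{P_1,\dots,P_n\}$ and onto
$J_Y=B$. The kernel of the $k$-th projection in $D$ lies between $I_k$ and
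$N_k$. So Lemma \ref{lemma:quotient} gives $\Oo_X\cong\Mm/N_1$ and
$\Oo_Y\cong\Mm/N_2$, and both quotients are the disc algebra.
\end{rmk}

\section{Mirror quantum spheres as $C^*$-algebras of labelled graphs}
\label{sec:labelled}

It remains to see that a mirror family is the same thing as a representation of
the labelled space in \eqref{eq:main}. We first recall the definitions of Bates
and Pask, \cite{BP}, in the form used in \cite[Section 5]{RS}.

Let $E$ be a directed graph, and let $\Ll$ assign a label to each edge. For a
set of vertices $H$ and a label $a$, let $r(H,a)$ be the set of ranges of the
edges with label $a$ and source in $H$. Put $r(a)=r(E^0,a)$, and let $L^1(H)$ be
the set of labels $a$ with $r(H,a)\neq\emptyset$. Let $\Bb$ be a family of sets
of vertices which contains each $r(a)$ and the singleton of each sink, and is
closed under finite unions, finite intersections and the maps $H\mapsto r(H,a)$.
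If these maps preserve intersections in $\Bb$, then $(E,\Ll,\Bb)$ is a
\emph{weakly left-resolving labelled space}.

\begin{defn}
A \emph{representation} of such a space consists of projections $p_H$, for
$H\in\Bb$, and partial isometries $s_a$, one for each label, such that
\begin{enumerate}
\item[(L1)] $p_\emptyset=0$, \ $p_{H\cap H'}=p_Hp_{H'}$ \ and \
 $p_{H\cup H'}=p_H+p_{H'}-p_{H\cap H'}$;
\item[(L2)] $p_Hs_a=s_ap_{r(H,a)}$;
\item[(L3)] $s_a^*s_a=p_{r(a)}$, and $s_a^*s_b=0$ for $a\neq b$;
\item[(L4)] whenever $L^1(H)$ is finite and non-empty,
\[
 p_H=\sum_{a\in L^1(H)}s_ap_{r(H,a)}s_a^*+\sum_{v\in H\text{ a sink}}p_{\{v\}}.
\]
\end{enumerate}
The $C^*$-algebra generated by a universal representation is $C^*(E,\Ll,\Bb)$.
\end{defn}

The graph $E_n$ has vertices $u_1,\dots,u_{n-1}$, $w$ and $v_0,v_1,v_2,\dots$,
and the following edges:
\begin{itemize}
\item $u_i\to u_j$ with label $e_{i,j}$, for $i\leq j$;
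\item $u_i\to w$ and $u_i\to v_k$ with label $f_i$, for all $i$ and $k\geq0$;
\item $v_k\to v_{k+1}$ with label $g$, for $k\geq0$;
\item $v_k\to w$ with label $h$, for $k\geq1$.
\end{itemize}
Its only sink is $w$. Put $A_k=\{v_l:l\geq k\}$ for $k\geq0$. Let $\Bb$ consist
of all unions of some of the singletons $\{u_i\}$, $\{w\}$ with at most one
$A_k$. This is the labelled space of \cite[Example 5.11]{RS}, where $w$ and
$v_0$ are called $w_1$ and $w_2$; the restriction $i\leq j$ is the one shown in
the figure there. We have
\[
 r(e_{i,j})=\{u_j\},\quad r(f_i)=A_0\cup\{w\},\quad r(g)=A_1,\quad r(h)=\{w\}.
\]
For $a=e_{i,j}$ or $a=f_i$, the set $r(H,a)$ equals $r(a)$ if $u_i\in H$, and is
empty otherwise. If $H\cap A_0=A_k$, then $r(H,g)=A_{k+1}$ and $r(H,h)=\{w\}$,
while both sets are empty if $H\cap A_0=\emptyset$. These formulas show that
$(E_n,\Ll,\Bb)$ is a weakly left-resolving labelled space.

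\begin{theorem}\label{thm:labelled}
For every $n\geq1$, we have $C^*(E_n,\Ll,\Bb)\cong C(S^{2n}_{q,\beta})$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:presentation}, it suffices to show that the substitution
\begin{gather*}
 p_i=p_{\{u_i\}},\qquad e=p_{\{w\}},\qquad c_k=p_{A_k},\\
 s_{i,j}=s_{e_{i,j}},\qquad t_i=s_{f_i},\qquad V=s_g+s_h
\end{gather*}
is a bijection from representations to mirror families, with inverse given by
$s_g=Vc_1$ and $s_h=Ve$. Relation (L1) says exactly that (M1) holds and that
each $p_H$ is the sum of the projections of the disjoint pieces $\{u_i\}$,
$\{w\}$, $A_k$ of $H$.

Start with a representation. Then (M2) follows from (L3) and from (L4) for
$H=\{u_i\}$. The initial projections $c_1$ and $e$ of $s_g$ and $s_h$ are
orthogonal. Hence $s_g=Vc_1$, $s_h=Ve$ and $VV^*=s_gs_g^*+s_hs_h^*$, and the
last sum equals $c_0$ by (L4) for $H=A_0$. By (L3), $V^*V=c_1+e$. By (L2),
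\[
 c_kV=s_gc_{k+1}+s_he=V(c_{k+1}+e).
\]
Multiplying on the left by $V^*$ completes the proof of (M3).

Conversely, start with a mirror family. Since $V^*V=c_1+e$, we have $s_g+s_h=V$.
The same identity, together with (M2) and the orthogonality of the ranges in
$\Gamma$, gives (L3). For the labels $e_{i,j}$ and $f_i$, relation (L2) holds
because the range of $s_a$ lies under $p_i$. For $g$ and $h$ the range lies
under $c_0$, and (L2) follows on multiplying $c_kV=V(c_{k+1}+e)$ on the right by
$c_1$ and by $e$. Finally, (M2) and (M3) give
\[
 p_1+\dots+p_{n-1}+c_0+e=\sum_as_as_a^*+p_{\{w\}},
\]
where $a$ runs over all labels. Multiplying on the left by $p_H$ and using (L2),
we obtain (L4).
\end{proof}

\begin{rmk}
The family $\Bb$ is not closed under relative complements. For such families,
the gauge-invariant uniqueness theorem of \cite{BP}, which enters the argument
in \cite{RS}, was later found to need correction; see \cite[Appendix A]{BCP}.
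The proof above does not depend on any version of that theorem.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BG} D. Baki\'c and B. Gulja\v{s},
\emph{Extensions of Hilbert $C^*$-modules II},
Glas. Mat. Ser. III \textbf{38} (2003), 341--357.

\bibitem{BCP} T. Bates, T. M. Carlsen and D. Pask,
\emph{$C^*$-algebras of labelled graphs III --- $K$-theory computations},
Ergodic Theory Dynam. Systems \textbf{37} (2017), 337--368; arXiv:1203.3072.

\bibitem{BP} T. Bates and D. Pask,
\emph{$C^*$-algebras of labelled graphs},
J. Operator Theory \textbf{57} (2007), 207--226.

\bibitem{CK} G. G. de Castro and E. J. Kang,
\emph{Pullbacks of groupoid $C^*$-algebras over disjoint invariant sets},
arXiv:2609.09616.

\bibitem{FMR} N. J. Fowler, P. S. Muhly and I. Raeburn,
\emph{Representations of Cuntz-Pimsner algebras},
Indiana Univ. Math. J. \textbf{52} (2003), 569--605.

\bibitem{GQT} A. Gothe, J. Quigg and M. Tobolski,
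\emph{Gluing topological graph $C^*$-algebras}, arXiv:2506.11592.

\bibitem{HMS} P. M. Hajac, R. Matthes and W. Szyma\'nski,
\emph{Noncommutative index theory for mirror quantum spheres},
C. R. Math. Acad. Sci. Paris \textbf{343} (2006), 731--736.

\bibitem{HRT} P. M. Hajac, S. Reznikoff and M. Tobolski,
\emph{Pullbacks of graph $C^*$-algebras from admissible pushouts of graphs},
arXiv:1811.00100.

\bibitem{HS} J. H. Hong and W. Szyma\'nski,
\emph{Noncommutative balls and mirror quantum spheres},
J. Lond. Math. Soc. (2) \textbf{77} (2008), 607--626.

\bibitem{KQR} S. Kaliszewski, J. Quigg and D. Robertson,
\emph{Functoriality of Cuntz-Pimsner correspondence maps},
J. Math. Anal. Appl. \textbf{405} (2013), 1--11; arXiv:1204.5820.

\bibitem{Ka} T. Katsura,
\emph{On $C^*$-algebras associated with $C^*$-correspondences},
J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{MT} P. S. Muhly and M. Tomforde,
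\emph{Adding tails to $C^*$-correspondences},
Doc. Math. \textbf{9} (2004), 79--106.

\bibitem{Pe} G. K. Pedersen,
\emph{Pullback and pushout constructions in $C^*$-algebra theory},
J. Funct. Anal. \textbf{167} (1999), 243--344.

\bibitem{RS} D. Robertson and W. Szyma\'nski,
\emph{$C^*$-algebras associated to $C^*$-correspondences and applications to
mirror quantum spheres},
Illinois J. Math. \textbf{55} (2011), 845--870; arXiv:1001.2982.

\end{thebibliography}

\end{document}
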